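\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\k}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dual reflection groups and the four-cube]{Two dual reflection groups of order 16 and the four-dimensional cube}
\author{Claude}
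\date{Autonomous unpublished manuscript}

\begin{abstract}
Goetz, Kirkman, Moore and Vashaw showed that the modular and semidihedral groups of order 16 are dual reflection groups for three Artin-Schelter regular algebras of dimension four. We give a short, self-contained proof that treats the three algebras at once. In each case the Cayley graph of the group is a four-dimensional cube. Renaming its edges by their directions turns graded modules over the algebra into graded modules over a commutative polynomial ring, and the theorem is then read off from the polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\k$ of characteristic zero. By the theorem of Shephard, Todd and Chevalley \cite{Ch,ST}, the finite linear groups whose invariants form a polynomial ring are the reflection groups. In one noncommutative version of this setting, an Artin-Schelter regular (AS regular) algebra $A$ takes the place of the polynomial ring, and a grading $A=\bigoplus_{g\in G}A_g$ takes the place of the group action. Such a grading is an action of the Hopf algebra $\k^G$, and its ring of invariants is the identity component $A_e$.

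\begin{definition*}[{\cite[Definition 0.1]{KKZ}}]
Let $A$ be a noetherian AS regular domain generated in degree one. A finite group $G$ \emph{coacts on $A$ as a dual reflection group} if $\k^G$ acts on $A$ homogeneously and inner faithfully and $A_e$ is AS regular.
\end{definition*}

Goetz, Kirkman, Moore and Vashaw \cite{GKMV} found an algebra $R$ graded by the modular group $M_{16}$ and two algebras $S$, $T$ graded by the semidihedral group $SD_{16}$; see Definitions \ref{def:R} and \ref{def:ST}. Our purpose is to reprove their main result, which occupies \cite[Section 3]{GKMV}.

\begin{maintheorem}
Let $(A,G)$ be one of $(R,M_{16})$, $(S,SD_{16})$, $(T,SD_{16})$.
\begin{enumerate}
\item $A$ is a noetherian domain, and is Koszul and AS regular of dimension four with Hilbert series $(1-t)^{-4}$.
\item $A$ is free of rank $16$ over $A_e$ on either side. The algebras
\[
R_e=\k[x_1x_2,\,x_2x_1,\,x_3x_4,\,x_4x_3],\qquad S_e=\k[x_1^2,\,x_2^2,\,x_3x_4,\,x_4x_3]
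\]
are commutative polynomial rings in four variables. The algebra $T_e$ is the skew polynomial ring on $(y_1,y_2,y_3,y_4)=(x_1^2,x_2^2,x_3x_4,x_4x_3)$ in which $y_1$ commutes with $y_4$, $y_2$ commutes with $y_3$, and the other four pairs anticommute.
\item $A$ is a finite module over its center, and hence is PI.
\end{enumerate}
In particular, $G$ coacts on $A$ as a dual reflection group.
\end{maintheorem}

The proof in \cite{GKMV} treats $R$ through the theory of double Ore extensions. For $S$ it uses a Gr\"obner basis, an explicit resolution, and the Frobenius pairing on the quadratic dual, with $T$ declared similar. Parts (2) and (3) take further Gr\"obner basis computations. Buzaglo and Rogalski \cite{BR} extended the two groups to infinite families. The closest work to ours is that of Crawford \cite{Cr}, who recognized $R$, $S$ and $T$ as (twisted) structure algebras of set-theoretic solutions of the Yang-Baxter equation. He obtains regularity from the theorem of Gateva-Ivanova and Van den Bergh on twisted semigroup algebras of $I$-type \cite{GV}, and the identity components from Dehornoy's theory of the finite quotients of structure monoids \cite{D}. This yields a much more general theorem than the one above, but rests on both of those theories. See also \cite{Bh} for binomial regular algebras viewed as twisted monoid algebras, and \cite[Example 8.2.14]{JO} for the monoid underlying $S$.

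The proof given here uses only the finite group. A counting argument shows that its Cayley graph is a cube. If each edge is named by its direction, the six relations become the six commutators. Graded $A$-modules are therefore graded modules over $\k[u_1,\dots,u_4]$, and $A_e$ corresponds to $\k[u_1^2,\dots,u_4^2]$, the invariant ring of an ordinary reflection group. We need no Gr\"obner bases, Koszul duality, $2$-cocycles, or results on the Yang-Baxter equation. The only calculations are the $4\times4$ tables in Section \ref{sec:groups}.

Several ingredients have a history. Our way of writing the relations is the cycle set presentation of Rump \cite{Ru}. Identifying a Cayley graph with that of an abelian group is the idea behind $I$-structures \cite{GV} and bijective $1$-cocycles \cite{ESS}, and for finite groups it appears in \cite{D}. Altering a module action by a rule that depends on the degree is the idea of Zhang's twisting systems \cite{Z}; compare also \cite{CM}. The rank argument showing that $A$ is a domain is classical; compare \cite{W} and \cite[Section 3]{ATV}. Our contribution is to apply these ideas directly to the group of order 16, where each takes a few lines.

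Section \ref{sec:prelim} defines the algebras and proves parts (1) and (2) in a general form, under a hypothesis that can be checked by inspection. Section \ref{sec:groups} checks it for $R$, $S$ and $T$, and proves part (3). Section \ref{sec:remarks} contains remarks and a question. The computations of point and line schemes in \cite[Section 4]{GKMV} are separate results, which we neither use nor reprove.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular algebras and the three examples}

\begin{definition}[\cite{AS}]
A connected graded algebra $A$ is \emph{AS regular of dimension $d$} if it has global dimension $d$ and finite Gelfand-Kirillov dimension and, for both left and right modules, $\Ext^i_A(\k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$.
\end{definition}

We take three standard facts for granted.
\begin{enumerate}
\item[(F1)] Over $P=\k[u_1,\dots,u_4]$, the Koszul complex is a linear free resolution of $\k$ of length four, and $\Ext^i_P(\k,P)$ is zero for $i\neq4$ and one-dimensional for $i=4$.
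\item[(F2)] The left and right global dimensions of a connected graded algebra both equal the projective dimension of $\k$ on either side (see \cite{Be}).
\item[(F3)] Skew polynomial rings are noetherian AS regular domains.
\end{enumerate}

Both groups are semidirect products $\Z/8\rtimes\Z/2$. Below, $g_i$ denotes the group degree $\deg_G x_i$.

\begin{definition}\label{def:R}
The algebra $R$ has generators $x_1,\dots,x_4$ and relations
\begin{alignat*}{3}
x_1x_3&=x_2x_4,&\qquad x_1x_4&=x_3x_2,&\qquad x_1^2&=x_4^2,\\
x_2^2&=x_3^2,& x_2x_3&=x_4x_1,& x_3x_1&=x_4x_2.
\end{alignat*}
It is graded by $M_{16}=\la r,s\mid r^8=s^2=e,\ srs=r^5\ra$, with
\[(g_1,g_2,g_3,g_4)=(r,\ r^7,\ rs,\ r^3s).\]
\end{definition}

\begin{definition}\label{def:ST}
The algebras $S$ (upper signs) and $T$ (lower signs) have generators $x_1,\dots,x_4$ and relations
\begin{alignat*}{3}
x_1x_3&=x_2x_4,&\qquad x_1x_2&=x_3^2,&\qquad x_1x_4&=\pm x_4x_2,\\
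x_2x_3&=x_3x_1,& x_2x_1&=\pm x_4^2,& x_3x_2&=x_4x_1.
\end{alignat*}
They are graded by $SD_{16}=\la r,s\mid r^8=s^2=e,\ srs=r^3\ra$, with
\[(g_1,g_2,g_3,g_4)=(s,\ r^6s,\ r,\ r^7).\]
\end{definition}

These are the gradings of \cite{GKMV}. The group generators $(a,b,c,d)$ used there are $(r,s,r^2,r^4)$ in $M_{16}$ and $(rs,s,r^2,r^4)$ in $SD_{16}$. In both cases the $g_i$ generate the group.

\subsection{Graded modules as modules over a polynomial ring}

The following hypothesis is in force for the rest of this section.

\begin{hypothesis}\label{hyp}
Let $G$ be a group of order $16$, generated by $g_1,\dots,g_4$ and acting on the left on $\{1,2,3,4\}$. Grade $\k\la x_1,\dots,x_4\ra$ by $\deg_Gx_i=g_i$, and put
\[
X_{ij}=x_i\,x_{g_i^{-1}(j)},\qquad y_i=X_{ii}.
\]
Let $A$ be the quotient by the six relations $X_{ij}=c_{ij}X_{ji}$ $(i<j)$, where $c_{ij}\in\k^\times$. We assume:
\begin{enumerate}
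\item[(a)] The matrix $(\deg_GX_{ij})$ is symmetric, and its diagonal entries are $e$.
\item[(b)] There are scalars $\lambda_{n,i}\in\k^\times$ $(n\in\Z)$ such that the weights $w_n(x_ix_j):=\lambda_{n,i}\lambda_{n+1,j}$ satisfy $w_n(X_{ji})=c_{ij}\,w_n(X_{ij})$ for all $n$ and all $i<j$.
\end{enumerate}
\end{hypothesis}

By (a), $A$ is graded by $G\times\Z$, with $x_i$ in degree $(g_i,1)$. If all $c_{ij}=1$, then (b) holds with all $\lambda_{n,i}=1$; the scalars are needed only for $T$.

Let $E=(\Z/2)^4$, with standard basis $\varepsilon_1,\dots,\varepsilon_4$. The first lemma says that the Cayley graph of $G$ is the cube, and that the edge from $g$ to $gg_i$ points in direction $g(i)$.

\begin{lemma}\label{lem:cube}
There is a bijection $v\colon G\to E$ such that $v(e)=0$ and $v(gg_i)=v(g)+\varepsilon_{g(i)}$ for all $g$ and $i$.
\end{lemma}

\begin{proof}
Define four maps $\tau_1,\dots,\tau_4\colon G\to G$ by $\tau_{g(i)}(g)=gg_i$. Since $g(j)$ is the image of $g_i^{-1}(j)$ under $gg_i$, we have
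\[
\tau_{g(j)}\tau_{g(i)}(g)=g\,g_i\,g_{g_i^{-1}(j)}=g\,\deg_GX_{ij}.
\]
By (a) the $\tau_k$ are commuting involutions, so they define an action of $E$ on the set $G$. The orbit of $e$ is closed under right multiplication by every $g_i$, so it is all of $G$. As $|E|=|G|$, the orbit map $E\to G$ is bijective. Let $v$ be its inverse.
\end{proof}

Grade $P=\k[u_1,\dots,u_4]$ by $E\times\Z$, with $u_k$ in degree $(\varepsilon_k,1)$, and use $v$ to identify the sets $G$ and $E$. From now on a \emph{graded module}, over $A$ or over $P$, is a right module $M=\bigoplus M_{g,n}$ graded by $G\times\Z$ or $E\times\Z$ respectively, and a \emph{morphism} is a degree-preserving homomorphism. We write the action of $P$ with a dot.

\begin{proposition}\label{prop:dictionary}
For a graded vector space $M=\bigoplus M_{g,n}$, the rule
\begin{equation}\label{eq:rule}
m\cdot u_{g(i)}=\lambda_{n,i}\,m\,x_i\qquad(m\in M_{g,n})
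\end{equation}
is a bijection between graded $A$-module structures and graded $P$-module structures on $M$. Corresponding modules have the same morphisms.
\end{proposition}

\begin{proof}
A graded action of the free algebra on the $x_i$ is a choice of linear maps $x_i\colon M_{g,n}\to M_{gg_i,n+1}$. By Lemma \ref{lem:cube}, a graded action of the free algebra on the $u_k$ is a choice of linear maps $u_{g(i)}$ between the same pairs of spaces. So \eqref{eq:rule} matches the two kinds of action bijectively, and does not change the morphisms. Applying it twice, as in the lemma, gives
\begin{equation}\label{eq:twice}
m\cdot u_{g(i)}u_{g(j)}=w_n(X_{ij})\,m\,X_{ij}\qquad(m\in M_{g,n}).
\end{equation}
Hence, by (b), for $i<j$ we have
\[
m\cdot\bigl(u_{g(i)}u_{g(j)}-u_{g(j)}u_{g(i)}\bigr)=w_n(X_{ij})\,m\,(X_{ij}-c_{ij}X_{ji}).
\]
Thus the $u_k$ commute on $M$ exactly when the relations of $A$ hold on $M$.
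\end{proof}

Let $A[g,n]$ and $P[g,n]$ be the free graded modules on one generator of degree $(g,n)$. They have the same universal property: for each $m\in M_{g,n}$, exactly one morphism to $M$ sends the generator to $m$. So Proposition \ref{prop:dictionary} identifies $A[g,n]$ with $P[g,n]$, generator with generator. In particular,
\begin{equation}\label{eq:free}
P\longrightarrow A,\quad f\longmapsto 1\cdot f,\qquad\text{is a degree-preserving linear bijection.}
\end{equation}

\subsection{Regularity and the identity component}

\begin{theorem}\label{thm:regular}
The algebra $A$ is Koszul and AS regular of dimension four, with Hilbert series $(1-t)^{-4}$.
\end{theorem}

\begin{proof}
The Hilbert series is given by \eqref{eq:free}, so $A$ has Gelfand-Kirillov dimension four. The Koszul complex $L_\bullet\to\k$ of $P$ is a complex of graded modules, in which $L_i$ is a finite sum of modules $P[g,i]$. By Proposition \ref{prop:dictionary}, the same complex is a linear free resolution of $\k_A$ of length four. Thus $A$ is Koszul.

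Write $\hom$ for the space of morphisms. A homomorphism from $L_i$ to $A$, or to $P$, is uniquely a finite sum of homogeneous ones. So we have isomorphisms of complexes of vector spaces
\[
\Hom_A(L_\bullet,A)\cong\bigoplus_{g,n}\hom(L_\bullet,A[g,n])\cong\bigoplus_{g,n}\hom(L_\bullet,P[g,n])\cong\Hom_P(L_\bullet,P).
\]
By (F1), $\Ext^i_A(\k_A,A)$ is zero for $i\ne4$ and one-dimensional for $i=4$, and by (F2) the global dimension is four. It also follows that $\Hom_A(L_\bullet,A)$ is a free resolution of a shift of ${}_A\k$. Its dual is $L_\bullet$ again, which gives the condition on $\Ext$ for left modules.
\end{proof}

\begin{theorem}\label{thm:invariants}
The algebra $A_e$ is the skew polynomial ring on $y_1,\dots,y_4$ with relations
\begin{equation}\label{eq:skew}
w_0(y_i)\,w_2(y_j)\;y_iy_j=w_0(y_j)\,w_2(y_i)\;y_jy_i .
\end{equation}
Each $A_g$ is free of rank one over $A_e$ on either side.
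\end{theorem}

\begin{proof}
Let $u^{v(g)}$ be the square-free monomial of degree $v(g)\in E$, and put $f_g=1\cdot u^{v(g)}$, so that $f_e=1$. By \eqref{eq:free}, the elements
\begin{equation}\label{eq:basis}
1\cdot u^{v(g)}\,u_1^{2\beta_1}\cdots u_4^{2\beta_4}\qquad(\beta\in\NN^4)
\end{equation}
form a basis of $A_g$. We evaluate them in two orders, ignoring nonzero scalars.

By \eqref{eq:twice}, $u_{g(i)}^2$ acts on $A_{g,n}$ as right multiplication by $w_n(y_i)y_i$. Apply $u^{v(g)}$ first, and then the powers of $u_{g(1)}^2,\dots,u_{g(4)}^2$ in turn. This shows that the elements $f_gy^\beta$, where $y^\beta=y_1^{\beta_1}\cdots y_4^{\beta_4}$, form a basis of $A_g$. In particular the $y^\beta$ form a basis of $A_e$. The relation \eqref{eq:skew} is the equation $1\cdot u_i^2u_j^2=1\cdot u_j^2u_i^2$. So $A_e$ is the stated skew polynomial ring, and $f_g$ is a right $A_e$-basis of $A_g$.

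By \eqref{eq:rule}, $u^{v(g)}$ acts on $A_{e,n}$, up to a scalar, as right multiplication by a word in the $x_i$ that does not depend on $n$. Taking $n=0$ identifies this word with $f_g$. So applying the squares first in \eqref{eq:basis} shows that the elements $y^\beta f_g$ also form a basis of $A_g$.
\end{proof}

\begin{corollary}\label{cor:drg}
The algebra $A$ is a noetherian domain, and $G$ coacts on it as a dual reflection group.
\end{corollary}

\begin{proof}
On either side, $A$ is free of rank $16$ over the noetherian domain $A_e$, so $A$ is noetherian. For a right $A$-module $M$, let $\rank M=\dim_D(M\otimes_{A_e}D)$, where $D$ is the quotient division ring of $A_e$. Rank is additive on exact sequences. Let $J\ne0$ be a right ideal of $A$ that is homogeneous for the $\NN$-grading. By Theorem \ref{thm:regular}, $J$ has a finite resolution by finitely generated free $A$-modules, so $16$ divides $\rank J$. As $J$ is torsion-free over $A_e$, we get $\rank J\geq16$.

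Now let $a\ne0$ be homogeneous, with right annihilator $J$. Then $\rank aA+\rank J=16$, which forces $J=0$. Passing to components of top degree, we see that $A$ is a domain.

Finally, $A_e$ is AS regular by (F3). Since every $A_g$ is nonzero, $\k^G$ acts faithfully, and hence inner faithfully.
\end{proof}

\section{The Groups $M_{16}$ and $SD_{16}$ Coact as Dual Reflection Groups}\label{sec:groups}

To prove parts (1) and (2) of the Main Theorem, and its last assertion, it remains to check Hypothesis \ref{hyp} and to evaluate \eqref{eq:skew}.

\subsection{The modular group and the algebra $R$}

Let $r\in M_{16}$ act as the cycle $(1\,4\,3\,2)$, and let $s$ act trivially. Then $g_1,g_3$ act as $(1\,4\,3\,2)$ and $g_2,g_4$ act as $(1\,2\,3\,4)$. The matrix $X=(X_{ij})$ and its matrix of degrees are
\[
\begin{bmatrix}
x_1x_2&x_1x_3&x_1x_4&x_1^2\\
x_2x_4&x_2x_1&x_2^2&x_2x_3\\
x_3x_2&x_3^2&x_3x_4&x_3x_1\\
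x_4^2&x_4x_1&x_4x_2&x_4x_3
\end{bmatrix},
\qquad
\begin{bmatrix}
e&r^2s&r^4s&r^2\\
r^2s&e&r^6&s\\
r^4s&r^6&e&r^6s\\
r^2&s&r^6s&e
\end{bmatrix}.
\]
The relations of $R$ say precisely that $X$ is symmetric. So Hypothesis \ref{hyp} holds with $c_{ij}=\lambda_{n,i}=1$, and $R_e$ is the commutative polynomial ring on the diagonal entries of $X$.

\subsection{The semidihedral group and the algebras $S$ and $T$}

Let $r\in SD_{16}$ act as $(1\,2\,4\,3)$ and $s$ as $(2\,3)$. This is an action because conjugation by $(2\,3)$ inverts the $4$-cycle. Then $g_1,\dots,g_4$ act as $(2\,3)$, $(1\,4)$, $(1\,2\,4\,3)$, $(1\,3\,4\,2)$. The matrix $X$ and its matrix of degrees are
\[
\begin{bmatrix}
x_1^2&x_1x_3&x_1x_2&x_1x_4\\
x_2x_4&x_2^2&x_2x_3&x_2x_1\\
x_3^2&x_3x_1&x_3x_4&x_3x_2\\
x_4x_2&x_4^2&x_4x_1&x_4x_3
\end{bmatrix},
\qquad
\begin{bmatrix}
e&r^3s&r^2&r^5s\\
r^3s&e&rs&r^6\\
r^2&rs&e&r^7s\\
r^5s&r^6&r^7s&e
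\end{bmatrix}.
\]
The relations of $S$ say precisely that $X$ is symmetric. So Hypothesis \ref{hyp} again holds with $c_{ij}=\lambda_{n,i}=1$, and $S_e$ is the commutative polynomial ring on the diagonal entries.

For $T$ we have the same tables, but $c_{14}=c_{24}=-1$, while the other $c_{ij}$ are $1$. Choose $\zeta\in\k$ with $\zeta^4=-1$, and define $\lambda_n=(\lambda_{n,1},\dots,\lambda_{n,4})$ by
\[
\lambda_0=(1,1,\zeta,\zeta^3),\qquad \lambda_1=(1,\zeta^2,\zeta,\zeta),\qquad \lambda_{n+2,i}=\lambda_{n,i}^{-1}.
\]
(These vectors are taken from an orbit in the point scheme of $T$ found in \cite[Section 4.3]{GKMV}; we need only the check that follows.) The exponents of $\zeta$ in $w_0(X_{ij})$ and in $w_1(X_{ij})$ are, respectively,
\[
\begin{bmatrix}
0&1&2&1\\ 1&2&1&0\\ 2&1&2&3\\ 5&4&3&4
\end{bmatrix},
\qquad
\begin{bmatrix}
0&-1&0&-3\\ -1&2&1&2\\ 0&1&-2&1\\ 1&-2&1&0
\end{bmatrix}.
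\]
Each matrix agrees with its transpose, except that the entries in positions $(1,4)$ and $(2,4)$ differ from their mirror images by $\pm4$. This is condition (b) for $n=0,1$, and (b) follows for all $n$ because $w_{n+2}=w_n^{-1}$. Relation \eqref{eq:skew} becomes
\[
w_0(y_i)^2\,y_iy_j=w_0(y_j)^2\,y_jy_i,\qquad\text{where }\ \bigl(w_0(y_i)^2\bigr)_{i}=(1,-1,-1,1).
\]
This is the description of $T_e$ in the Main Theorem.

\subsection{Further properties of $R$, $S$ and $T$}

The next result is part (3) of the Main Theorem, and completes its proof.

\begin{proposition}\label{prop:center}
Let $A$ be $R$, $S$ or $T$, and put $z_j=y_j^8$. The algebra $C$ of symmetric polynomials in $z_1,\dots,z_4$ is central in $A$, and $A$ is a finite $C$-module.
\end{proposition}

\begin{proof}
All the $\lambda_{n,i}$ are eighth roots of unity. So, by \eqref{eq:rule} and \eqref{eq:twice}, the equation $1\cdot u_i\,u_{g_i(j)}^2=1\cdot u_{g_i(j)}^2\,u_i$ says that $x_iy_j$ and $y_{g_i(j)}x_i$ differ by an eighth root of unity. Hence $x_iz_j=z_{g_i(j)}x_i$. The $z_j$ commute with one another by \eqref{eq:skew}, so $C$ is central. Each algebra in the chain $C\subset\k[z_1,\dots,z_4]\subset A_e\subset A$ is a finite module over the one before.
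\end{proof}

The remaining ring-theoretic properties recorded in \cite{GKMV} now follow as they do there, from a theorem of Stafford and Zhang \cite{SZ}: a connected graded noetherian PI algebra of finite global dimension is Auslander regular, is Cohen-Macaulay for both Krull and Gelfand-Kirillov dimension, and is a maximal order in its quotient division ring. The Main Theorem does not depend on this citation.

\begin{corollary}
The algebras $R$, $S$ and $T$ are strongly noetherian, Auslander regular, Cohen-Macaulay maximal orders. Their centers are noetherian integrally closed domains.
\end{corollary}

\begin{proof}
Finiteness over the finitely generated central subalgebra $C$ makes each algebra strongly noetherian and its center noetherian. The rest follows from \cite{SZ}, since the center of a maximal order is integrally closed.
\end{proof}

\section{Remarks and Questions}\label{sec:remarks}

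\subsection{Scope of the argument}

Section \ref{sec:prelim} holds over any field. It also holds with $d$ generators and a group of order $2^d$, since the order of $G$ matters only for the count in Lemma \ref{lem:cube}. The one requirement on $\k$ in Section \ref{sec:groups} is the existence of $\zeta$, and that is needed only for $T$.

\subsection{The geometry of $S$ and $T$}

Let $M$ be a $\Z$-graded right $T$-module, and put $m*x_i=\lambda_{n,i}\,mx_i$ for $m\in M_n$. By condition (b), this makes $M$ an $S$-module, and the construction is reversible. So $S$ and $T$ have isomorphic categories of $\Z$-graded modules. The isomorphism preserves Hilbert series and homogeneous generators, so it matches point modules with point modules and line modules with line modules. This accounts for the parallel between the two algebras observed in \cite[Section 4.3]{GKMV}.

Proposition \ref{prop:dictionary} concerns modules graded by $G$, which point and line modules need not be.

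\begin{question}
Can the ten conics in the line scheme of $S$, computed in \cite{GKMV} by machine, be derived from the action of $SD_{16}$ on the cube?
\end{question}

\end{document}
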